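\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\dd}{\,\mathrm{d}}

\title[The inverse source problem in optical molecular imaging]
{An elementary proof of generic uniqueness and stability in optical molecular imaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Stefanov and Uhlmann that, for generic
absorption and scattering, the outgoing radiation stably determines an isotropic
source in the radiative transfer equation. The proof uses no Calder\'on--Zygmund
theory, pseudodifferential calculus or analytic microlocal analysis.
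\end{abstract}

\maketitle

\section{Introduction}

In optical molecular imaging, one tries to locate light-emitting markers in tissue
from the light that leaves its surface. This light scatters too strongly to be
modeled by a ray transform, and one is led to the following problem.

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded convex domain with smooth boundary and
outer normal $\nu$. Let $\partial_\pm S\Omega$ be the part of
$\partial\Omega\times S^{n-1}$ where $\pm\nu\cdot\theta>0$, with the measure
$\mathrm{d}\Sigma=|\nu\cdot\theta|\dd S_x\dd\theta$. The intensity $u(x,\theta)$
created by a source $f$ solves
\begin{equation}\label{rte}
\theta\cdot\nabla_xu+\sigma u-Ku=f,\qquad u|_{\partial_-S\Omega}=0,
\end{equation}
where $\sigma=\sigma(x,\theta)$ and
$Ku(x,\theta)=\int_{S^{n-1}}k(x,\theta,\theta')u(x,\theta')\dd\theta'$. The
coefficients $\sigma$ and $k$ are known, and may be real or complex. We want to
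recover $f=f(x)$ from
\[
Xf=u|_{\partial_+S\Omega}.
\]
Stefanov and Uhlmann \cite{SU} proved that for an open dense set of pairs
$(\sigma,k)$, problem \eqref{rte} is well-posed and $f$ is determined uniquely and
stably. We reprove the first assertion in section~\ref{sec_direct}, and their main
result, Theorem~\ref{thm_main} below, in section~\ref{sec_inverse}.

Uniqueness is also known for small scattering \cite{BT} and, in two dimensions, for
kernels with finitely many harmonics \cite{BM}. The proof in \cite{SU} studies $X^*X$
by means of Calder\'on--Zygmund theory, an expansion of $k$ in spherical harmonics,
and a pseudodifferential parametrix. It also needs the injectivity of ray transforms
with real analytic weights \cite{FSU}, which rests on analytic microlocal analysis.
The extensions to partial data \cite{Hu} and to external forces \cite{LZ} follow the
same scheme.

We keep two ideas of \cite{SU}: scattering is a compact perturbation, and density
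comes from analytic dependence on a parameter. Three changes remove the tools just
listed. First, we study $X$ itself, as a map from $H^{-1/2}$ to $L^2$, where its
boundedness and the compactness of the scattering term follow from Plancherel's
theorem. Second, we multiply \emph{both} coefficients by the parameter, so that
injectivity is needed only for the unweighted X-ray transform. Third, we deduce the
estimate for $X^*X$ at the very end, by applying the estimate for $X$ to
$f(\cdot-h)-f$.

Several ingredients are classical. Lemma~\ref{lem_avg} is the computation behind
velocity averaging \cite{GLPS}, and its use in Lemma~\ref{lem_comp} is familiar in
neutron transport \cite{MK}. For Sobolev estimates of ray transforms related to
Lemma~\ref{lem_ell}, see \cite{Na, He, Ru, FSU}. The last step is a fractional
version of the method of difference quotients \cite{Ni}. All of these are proved
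below in the form needed. Besides textbook Fourier and functional analysis, we use
only the analytic Fredholm theorem \cite[Appendix~D]{Z}: \emph{a holomorphic family
of Fredholm operators on a connected open subset of $\CC$ that is invertible at one
point is invertible outside a relatively closed discrete subset.}

\section{The Direct Problem}\label{sec_direct}

In this section $\sigma$ and $k$ need only be continuous for $x\in\bar\Omega$.
Coefficients and sources are extended by zero, and functions of $x$ are also regarded
as functions of $(x,\theta)$. Fix a ball $B\Supset\Omega$, of diameter $d$, and set
$\HH=L^2(B\times S^{n-1})$. We write $\|\cdot\|$ for $L^2$ norms, $\|\cdot\|_s$ for
the norm of $H^s(\R^n)$, and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$.

Let $\Gamma$ be the space of oriented lines $\ell=z+\R\theta$, $z\perp\theta$, with
the measure $\mathrm{d}\ell=\mathrm{d}z\dd\theta$. Taking exit points identifies the
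lines meeting $\Omega$ with $\partial_+S\Omega$, and $\mathrm{d}\ell$ with
$\mathrm{d}\Sigma$. Set $V=K-\sigma$ and
\[
Gq(x,\theta)=\int_0^\infty q(x-t\theta,\theta)\dd t,\qquad
Iq(\ell)=\int_\R q(z+t\theta,\theta)\dd t .
\]
By the Cauchy--Schwarz inequality, $V,G:\HH\to\HH$ and $I:\HH\to L^2(\Gamma)$ are
bounded. We call $(\sigma,k)$ \emph{regular} if $\Id-GV$ is invertible on $\HH$.

\begin{theorem}\label{thm_direct}
(a) For a regular pair, \eqref{rte} has a unique solution
$u\in L^2(\Omega\times S^{n-1})$ for every $f\in L^2(\Omega\times S^{n-1})$, and
$X:L^2(\Omega\times S^{n-1})\to L^2(\partial_+S\Omega,\mathrm{d}\Sigma)$ is bounded.

(b) Regularity persists under uniformly small perturbations. For any $(\sigma,k)$,
the pair $(\lambda\sigma,\lambda k)$ is regular for all $\lambda$ outside a closed
discrete set $Z\subset\CC$, with $0\notin Z$. In particular, the regular pairs form
an open dense subset of $C^2\times C^2$ containing $(0,0)$.
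\end{theorem}

\begin{proof}
Integration along lines shows that \eqref{rte} is equivalent to $u=G(f+Vu)$ in
$\Omega\times S^{n-1}$, and that $Xf=I(f+Vu)$. Since $Vu$ involves only the values of
$u$ over $\Omega$, we may as well solve this equation in $\HH$. For a regular pair,
its unique solution is $u=Rf$, and
\begin{equation}\label{RX}
R=(\Id-GV)^{-1}G,\qquad X=I+IVR.
\end{equation}
This proves (a), and defines $X$ as an operator $\HH\to L^2(\Gamma)$.

If $k=0$, the problem is a linear ordinary differential equation on each line. The
operators $R$ and $X$ are then
\[
G_\sigma=E^{-1}GE,\quad I_\sigma=IE,\quad\text{where}\quad
E(x,\theta)=\exp\Big(-\int_0^\infty\sigma(x+t\theta,\theta)\dd t\Big).
\]
The pair $(\sigma,0)$ is always regular, with
$(\Id+G\sigma)^{-1}=\Id-G_\sigma\sigma$.

To handle $K$, we measure smoothness along lines by the norms
\[
[q]_s^2=\int_\Gamma\big\|q|_\ell\big\|^2_{H^s(\R)}\dd\ell,\qquad
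q|_\ell(t)=q(z+t\theta,\theta).
\]

\begin{lemma}\label{lem_avg}
If $s>1/2$, then $[f]_{-s}\asymp\|f\|_{-1/2}$ for $f\in L^2(\R^n)$. Consequently,
\begin{equation}\label{GI}
\|Gf\|_\HH+\|If\|\le C\|f\|_{-1/2},\qquad f\in L^2(B).
\end{equation}
\end{lemma}

\begin{proof}
By Plancherel's theorem,
\[
[f]_{-s}^2=(2\pi)^{-n}\int|\hat f(\xi)|^2
\int_{S^{n-1}}\langle\theta\cdot\xi\rangle^{-2s}\dd\theta\dd\xi.
\]
The set $\{\theta:|\theta\cdot\xi|\le2^j\}$ has measure
$\asymp\min(1,2^j/|\xi|)$. Taking $j=0$ for the lower bound and summing over $j\ge0$
for the upper one, we see that the inner integral is
$\asymp\langle\xi\rangle^{-1}$.

Inside $B$, we have $(Gf)|_\ell=1_{[0,d]}*f|_\ell$, and the Fourier transform of
$1_{[0,d]}$ is $O(\langle\cdot\rangle^{-1})$. Also, $If(\ell)$ is the pairing of
$f|_\ell$ with a fixed cutoff in $C_0^\infty(\R)$. Hence the left side of \eqref{GI}
is at most $C[f]_{-1}$.
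\end{proof}

\begin{lemma}\label{lem_comp}
The operators $GK$, $IK$ and $I_\sigma K$ are compact on $\HH$.
\end{lemma}

\begin{proof}
Since $\|K\|\le C\sup|k|$, the Stone--Weierstrass theorem reduces the claim to
$k=a(\theta)b(x,\theta')$. Then $Kq=a(\theta)f(x)$, where $q\mapsto f$ is bounded
into $L^2(B)$, hence compact into $H^{-1/2}(\R^n)$. The factor $a(\theta)$ commutes
with $G$ and $I$, so $GK$ and $IK$ are compact by \eqref{GI}. So is
$I_\sigma K=IK-I\sigma(\Id+G\sigma)^{-1}GK$.
\end{proof}

It follows that $\Id-\lambda GV=(\Id+\lambda G\sigma)-\lambda GK$ is Fredholm for
every $\lambda\in\CC$. It is the identity at $\lambda=0$, so the analytic Fredholm
theorem gives the set $Z$. Since invertibility is an open condition, (b) follows.
\end{proof}

We record two consequences for regular pairs. By \eqref{RX} and \eqref{GI},
\begin{equation}\label{map}
\|Rf\|+\|Xf\|+\|I_\sigma f\|\le C\|f\|_{-1/2},\qquad f\in L^2(B).
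\end{equation}
Next, $Rq$ solves the problem without scattering with source $q+KRq$, while
$G_\sigma q$ solves the full problem with source $q-KG_\sigma q$. Therefore
\begin{equation}\label{res}
R=G_\sigma+G_\sigma KR,\qquad X=I_\sigma+I_\sigma KR=I_\sigma+XKG_\sigma.
\end{equation}

\section{The Inverse Source Problem}\label{sec_inverse}

As in \cite{SU}, the radiation is measured on the boundary of a larger domain
$\Omega_1\Supset\Omega$, which is again bounded, smooth and convex. Let
\[
\mathcal P=C^2(\bar\Omega\times S^{n-1})\times
C^2\big(\bar\Omega_x\times S^{n-1}_{\theta'};\,C^{n+1}(S^{n-1}_\theta)\big).
\]
Fix any bounded linear extension operator from $\mathcal P$ to the corresponding
space over $\Omega_1$. The extended coefficients need not vanish on
$\partial\Omega_1$. Let
$X_1:L^2(\Omega_1)\to L^2(\partial_+S\Omega_1,\mathrm{d}\Sigma)$ be the resulting
measurement operator on sources independent of $\theta$.

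\begin{theorem}[{\cite[Theorem~2]{SU}}]\label{thm_main}
There is an open dense set $\mathcal U\subset\mathcal P$ containing $(0,0)$ with the
following properties. For $(\sigma,k)\in\mathcal U$, the conclusions of
Theorem~\ref{thm_direct}(a) hold in $\Omega_1$, the operator $X_1$ is injective on
$L^2(\Omega)$, and
\begin{equation}\label{stab}
\|f\|_{L^2(\Omega)}\le C\|X_1^*X_1f\|_{H^1(\Omega_1)},\qquad f\in L^2(\Omega),
\end{equation}
where $C$ is locally uniform in $(\sigma,k)$.
\end{theorem}

\begin{remark}
The proof uses only one derivative of $k$, so it also applies to
$\mathcal P=C^2\times C^1$. It shows in addition that
$\|X_1f\|\asymp\|f\|_{-1/2}$ for $f\in L^2(\Omega)$.
\end{remark}

In the rest of the paper, the objects of section~\ref{sec_direct} refer to
$\Omega_1$. Thus $B\Supset\Omega_1$, and $X_1$ is the restriction of
$X:\HH\to L^2(\Gamma)$ to $L^2(\Omega_1)$. Fix a convex open set $U$ with
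$\Omega\Subset U\Subset\Omega_1$, and a real $\chi\in C_0^\infty(\Omega_1)$ equal to
$1$ on $U$. Fix $\delta\in(0,1/2)$ so that each set in the chain
$\Omega\Subset U\Subset\Omega_1\Subset B$ has distance more than $2\delta$ from the
boundary of the next. Let $\FF$ be the closure of $L^2(U)$ in $H^{-1/2}(\R^n)$. By
\eqref{map}, $R$, $X$ and $I_\sigma$ extend continuously to $\FF$.

\begin{lemma}\label{lem_ell}
For every $\sigma\in C^2(\bar\Omega_1\times S^{n-1})$,
\[
\|f\|_{-1/2}^2\le C\big(\|I_\sigma f\|^2+\|f\|_{-1}^2\big),\qquad f\in\FF.
\]
\end{lemma}

\begin{proof}
We may take $f\in C_0^\infty(U)$. Rays from interior points leave $\Omega_1$
transversally, so the exit time is smooth and $E\in C^2(\Omega_1\times S^{n-1})$.
Multiplication by $\chi/E$ is therefore bounded on $H^2$ of each line, uniformly in
the line, and by duality also on $H^{-2}$. By Lemma~\ref{lem_avg},
\begin{equation}\label{Ef}
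\|f\|_{-1/2}\le C[f]_{-2}\le C[Ef]_{-2}.
\end{equation}
The inverse Fourier transform of $4(1+s^2)^{-2}$ on $\R$ is $(1+|t|)e^{-|t|}$. With
$\psi(r)=1-(1+r)e^{-r}$, we get
\begin{align*}
\|I_\sigma f\|^2-4[Ef]_{-2}^2
&=\int_\Gamma\iint\psi(|t-t'|)\,(Ef)|_\ell(t)\,\overline{(Ef)|_\ell(t')}
\dd t\dd t'\dd\ell\\
&=\iint\kappa(x,y)f(y)\overline{f(x)}\dd y\dd x,
\end{align*}
where, in the polar coordinates $y-x=r\omega$,
\[
\kappa(x,y)=\frac{\psi(r)}{r^{n-1}}\sum_\pm
(\chi E)(y,\pm\omega)\,\overline{(\chi E)(x,\pm\omega)}.
\]
Since $\psi(0)=\psi'(0)=0$, the derivatives of $\kappa$ of order $j\le2$ are
$O(r^{3-n-j})$. Hence they are also its weak derivatives. They are compactly
supported and $O(r^{1-n})$, so they are kernels of bounded operators on $L^2$ by
Young's inequality. Write $f=f_0+\sum\partial_if_i$, where $f_0=(1-\Delta)^{-1}f$ and
$f_i=-\partial_if_0$ have $L^2$ norms at most $\|f\|_{-1}$. Integrating by parts at
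most once in $x$ and once in $y$, we bound the last integral in absolute value by
$C\|f\|_{-1}^2$. Together with \eqref{Ef}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Let $\mathcal U$ be the set of pairs whose extension is regular and satisfies, for
some $C$,
\begin{equation}\label{low}
\|f\|_{-1/2}\le C\|Xf\|,\qquad f\in\FF.
\end{equation}
For such pairs, Theorem~\ref{thm_direct}(a) applies and $X_1$ is injective on
$L^2(\Omega)$. By \eqref{RX} and \eqref{GI}, $X:\FF\to L^2(\Gamma)$ depends
continuously on $V$ in operator norm. Thus $\mathcal U$ is open, and \eqref{low}
holds locally uniformly. Moreover $(0,0)\in\mathcal U$, because the Fourier slice
theorem gives
\begin{equation}\label{slice}
\|If\|^2=c_n\int|\hat f(\xi)|^2|\xi|^{-1}\dd\xi\ge c\|f\|_{-1/2}^2.
\end{equation}

\smallskip
\emph{Density.}
Fix $(\sigma,k)\in\mathcal P$. For $\lambda\notin Z$, let $X_\lambda$ correspond to
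$(\lambda\sigma,\lambda k)$. Denote by $\dagger$ the Hilbert space adjoint of an
operator defined on $\FF$, and set
\[
A_0(\lambda)=I_{\bar\lambda\sigma}^\dagger I_{\lambda\sigma},\qquad
A(\lambda)=I_{\bar\lambda\sigma}^\dagger X_\lambda.
\]
By \eqref{RX} and \eqref{GI}, these families of operators on $\FF$ are holomorphic in
$\CC$ and in $\CC\setminus Z$, respectively. Their difference is compact, by
\eqref{map}, \eqref{res} and Lemma~\ref{lem_comp}.

Let $\iota:\FF\to H^{-1}(\R^n)$ be the inclusion, which is compact. For real
$\lambda$, Lemma~\ref{lem_ell} says that $A_0(\lambda)+\iota^\dagger\iota\ge c>0$. So
$A_0(\lambda)$ is Fredholm for real $\lambda$, and hence in a connected open
neighborhood $\mathcal O\subset\CC$ of $\R$. Then $A(\lambda)$ is Fredholm in the
connected set $\mathcal O\setminus Z$, and $A(0)=I^\dagger I$ is invertible by
\eqref{slice}. By the analytic Fredholm theorem, $A(\lambda)$ is invertible for all
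but countably many real $\lambda$. For these, $X_\lambda$ has a bounded left inverse,
so $(\lambda\sigma,\lambda k)\in\mathcal U$. Letting $\lambda\to1$ shows that
$\mathcal U$ is dense.

\smallskip
\emph{Stability.}
Let $(\sigma,k)\in\mathcal U$, $f\in L^2(\Omega)$ and $F=\chi X_1^*X_1f$. We may
assume that the right side of \eqref{stab} is finite (see also
Remark~\ref{rem_fin}). For $g\in L^2(U)$ we have $(Xf,Xg)=(F,g)_{L^2(\R^n)}$. Taking
$g=f$ and using \eqref{low}, we get
\begin{equation}\label{half}
\|f\|_{-1/2}\le C\|F\|_{1/2}.
\end{equation}
For $0<|h|<\delta$, set $\tau_hf=f(\cdot-h)$ and $\eps(h)=|h|\log(1/|h|)$. Now take
$g=\tau_hf-f$. Both $g$ and $\tau_{-h}g$ lie in $L^2(U)$. By
Proposition~\ref{prop_tr} below, $(X\tau_hf,Xg)$ equals
$(Xf,X\tau_{-h}g)=(\tau_hF,g)$ up to an error of at most
$C\eps(h)\|f\|_{-1/2}\|g\|_{-1/2}$. Therefore
\[
\|Xg\|^2\le|(\tau_hF-F,g)|+C\eps(h)\|f\|_{-1/2}\|g\|_{-1/2},
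\]
and \eqref{low} yields
\begin{equation}\label{diff}
\|\tau_hf-f\|_{-1/2}\le C\|\tau_hF-F\|_{1/2}+C\eps(h)\|f\|_{-1/2}.
\end{equation}
By scaling, $\int_{\R^n}|e^{ih\cdot\xi}-1|^2|h|^{-n-1}\dd h=c|\xi|$, and the part
with $|h|\ge\delta$ is bounded in $\xi$. Plancherel's theorem then gives, for any
$s$,
\begin{equation}\label{norm}
\|w\|_{s+1/2}^2\asymp\|w\|_s^2+
\int_{|h|<\delta}\|\tau_hw-w\|_s^2\,\frac{\mathrm{d}h}{|h|^{n+1}}.
\end{equation}
Square \eqref{diff} and integrate against $|h|^{-n-1}\dd h$, noting that $\eps(h)^2$
is integrable for this measure. With \eqref{half} and \eqref{norm}, we obtain
$\|f\|\le C\|F\|_1$, which implies \eqref{stab}. All constants are locally uniform in
$(\sigma,k)$.
\end{proof}

It remains to prove that translations almost commute with the normal operator.

\begin{proposition}\label{prop_tr}
Let $(\sigma,k)$ be a regular pair of class $C^1$ over $\bar\Omega_1$. For
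$f,g\in L^2(U)$ and $0<|h|<\delta$,
\[
|(X\tau_hf,Xg)-(Xf,X\tau_{-h}g)|\le C\eps(h)\|f\|_{-1/2}\|g\|_{-1/2}.
\]
The constant depends on the pair only through bounds for its $C^1$ norm and for
$\|(\Id-GV)^{-1}\|$.
\end{proposition}

\begin{proof}
Normalize $\|f\|_{-1/2}=\|g\|_{-1/2}=1$. Translations act unitarily on
$L^2(\Gamma)$. It is therefore enough to show that
$(\tau_hXf-X\tau_hf,Xg)=O(\eps(h))$, and to apply this also with $(g,f,-h)$ in place
of $(f,g,h)$.

Let $u=Rf$ and $v=X^*Xg$, where $X^*:L^2(\Gamma)\to\HH$. Both are bounded in $\HH$ by
\eqref{map}. The formula $u=G(f+Vu)$ defines $u$ for all $x\in\R^n$, and $G$ and $I$
commute with translations. Hence $\tau_hu$ solves the same equation with the source
$\tau_hf+q$, where $q=\tau_hVu-V\tau_hu$. It follows that
\[
(\tau_hXf-X\tau_hf,Xg)=(Xq,Xg)=(q,v).
\]
Viewing $V(x)$ as an operator on $L^2(S^{n-1})$, we have
$q(x)=(V(x-h)-V(x))u(x-h)$. The difference $V(x-h)-V(x)$ is $O(|h|)$ unless the
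segment $[x-h,x]$ meets $\partial\Omega_1$. In that case both endpoints lie in the
layer
\[
L=\{x:\operatorname{dist}(x,\partial\Omega_1)\le|h|\}.
\]
Writing $\|\cdot\|_L$ for the norm of $L^2(L\times S^{n-1})$, we get
\begin{equation}\label{qv}
|(q,v)|\le C|h|+C\|u\|_L\|v\|_L.
\end{equation}
If the coefficients vanish on $\partial\Omega_1$, the last term is not needed and the
proof ends here. In general, we show that $\|u\|_L^2+\|v\|_L^2\le C\eps(h)$.

Regard functions on $\Gamma$ as functions of $(x,\theta)$ that are constant along
lines. By \eqref{res},
\[
u=G_\sigma f+G_\sigma Ku,\qquad
v=\bar E\,(I_\sigma g+I_\sigma KRg)+G_\sigma^*K^*v.
\]
The functions $Ku$, $KRg$, $K^*v$ are bounded pointwise by $Cm(x)$, where $m(x)$ is
the sum of the $L^2(S^{n-1})$ norms of $u$, $Rg$ and $v$ at $x\in B$. Note that
$\|m\|\le C$. Since $U$ is convex, a ray starting in $L$ contains either all or none
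of the chord that its line cuts from $U$. So $|G_\sigma f|\le C|I_\sigma f|$ over
$L$, and there
\begin{equation}\label{dom}
|u|\le C(|I_\sigma f|+Im),\qquad |v|\le C(|I_\sigma g|+Im).
\end{equation}

The functions $I_\sigma f$ and $I_\sigma g$ live on lines meeting $U$, and such a
line meets $L$ in length $O(|h|)$. Indeed, the signed distance to $\partial\Omega_1$
is convex and is less than $-2\delta$ on $U$, so along a ray from $U$ it has slope at
least $\delta/d$ in $L$. By \eqref{map},
$\|I_\sigma f\|_L^2+\|I_\sigma g\|_L^2\le C|h|$.

Finally, $(Im)^2\le d\,I(m^2)$, so in polar coordinates
\[
\|Im\|_L^2\le2d\int_B m(y)^2\int_L|x-y|^{1-n}\dd x\dd y\le C\eps(h).
\]
For the last inequality, observe that $L$ meets a ball of radius $t\ge|h|$ in volume
$O(|h|t^{n-1})$. Thus the ball $|x-y|\le|h|$, and each of the $O(\log(1/|h|))$ dyadic
shells around it, contributes $O(|h|)$ to the inner integral.
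\end{proof}

\begin{remark}\label{rem_fin}
Although Theorem~\ref{thm_main} does not require it, the same argument shows that
$X_1^*X_1:L^2(\Omega)\to H^1(\Omega_1)$ is bounded when $\Omega_1$ is strictly
convex, in the sense of positive curvature. In that case every line meets $L$ in
length $O(|h|^{1/2})$. Let $g\in L^2$ be supported within distance $\delta$ of
$\Omega_1$, with $\|g\|_{-1/2}=1$. As in \eqref{dom}, $X^*Xg$ and $Rg-Gg=GVRg$ are
dominated by functions bounded in $L^2(\Gamma)$. Also, $Gg$ agrees in $B$ with a
function whose $[\,\cdot\,]_{1/4}$ norm is at most $C[g]_{-3/4}\le C$, by
Lemma~\ref{lem_avg} and its proof. The embedding $H^{1/4}(\R)\subset L^4(\R)$ and
H\"older's inequality give $\|Rg\|_L+\|X^*Xg\|_L\le C|h|^{1/8}$. By \eqref{qv},
Proposition~\ref{prop_tr} holds for such $g$ with $|h|^{3/5}$ in place of $\eps(h)$.

Now let $\chi_1\in C_0^\infty$ be real, equal to $1$ on $\Omega_1$, and supported
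within distance $\delta$ of it. Set $F_1=\chi_1\int X^*Xf\dd\theta$. Then
$(F_1,\phi)=(Xf,X(\chi_1\phi))$ for test functions $\phi$, so
$\|F_1\|_{1/2}\le C\|f\|_{-1/2}$. Taking $g=\chi_1\phi$ above, and using that the
commutator of $\chi_1$ and $\tau_{-h}$ is $O(|h|)$ on $H^{-1/2}$, we find
\[
\|\tau_hF_1-F_1\|_{1/2}\le C\|\tau_hf-f\|_{-1/2}+C|h|^{3/5}\|f\|_{-1/2}.
\]
By \eqref{norm}, $\|X_1^*X_1f\|_{H^1(\Omega_1)}\le C\|F_1\|_1\le C\|f\|$.
\end{remark}

\end{document}
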